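\documentclass[a4paper,11pt]{amsproc}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Qu}[Def]{Question}
\theoremstyle{plain}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Def]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\supp}{supp}

\title{Non-amenability for groups of Hamiltonian diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the group of Hamiltonian diffeomorphisms of a closed symplectic manifold is never amenable in the Hofer topology, and not even in the coarser topology of the spectral norm. Calabi quasimorphisms yield the first statement for special classes of manifolds. Our argument needs no quasimorphism and covers, for instance, all tori. Every partition of unity by functions with displaceable supports gives an explicit finite set without F\o lner sets. We also treat cotangent bundles and certain open subsets of closed manifolds.
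\end{abstract}

\maketitle

\section{Introduction}

A topological group is amenable if each of its continuous actions on a non-empty compact space preserves a probability measure. Many large transformation groups have this property, among them the increasing homeomorphisms of an interval \cite{Pes} and the automorphisms of a standard probability space \cite{GP}. Outside the locally compact world, a discrete free subgroup is no obstruction to amenability, even if the topology comes from a bi-invariant metric \cite{CT}. A proof of non-amenability therefore has to involve the whole group.

Let $(M,\omega)$ be a closed connected symplectic manifold of positive dimension. The group $\Ham(M)$ of Hamiltonian diffeomorphisms carries two well-known bi-invariant metrics. Hofer's metric \cite{Hof,LM} measures a Hamiltonian by its oscillation. The spectral metric $d_\gamma$ of Viterbo, Schwarz and Oh \cite{Vit,Sch,Oh2} comes from Floer theory and is dominated by Hofer's metric. We speak of the \emph{Hofer topology} and the \emph{spectral topology}. Under quantization the uniform norm of a Hamiltonian corresponds to the operator norm, so that $\Ham(M)$ with Hofer's metric may be viewed as a classical limit of the compact groups $\mathrm{PU}(N)$. This suggests asking whether some form of Haar measure survives in the limit.

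\begin{Qu}\label{question}
For which closed symplectic manifolds $M$ is $\Ham(M)$ amenable in the Hofer topology, or at least in the spectral topology?
\end{Qu}

We have not found this question stated in print, but a partial answer can be read off from the literature. Entov and Polterovich \cite{EP03} constructed non-zero homogeneous quasimorphisms on the universal cover of $\Ham(M)$ which are Lipschitz for Hofer's metric. On an amenable group such a quasimorphism would be a homomorphism, and this contradicts Banyaga's perfectness theorem \cite{Ban}. The construction needs a field summand in the quantum homology of $M$, possibly after deformation. It applies to complex projective spaces and, more generally, to toric manifolds \cite{Ush11,FOOO}. It does not apply to symplectically aspherical manifolds, and we know of no such quasimorphism for the torus $\mathbb T^4$. Our main result answers Question \ref{question} in full.

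\begin{Thm}\label{main}
For every closed symplectic manifold $M$ of positive dimension, $\Ham(M)$ is not amenable in the spectral topology. Hence it is not amenable in any finer group topology, in particular not in the Hofer topology.
\end{Thm}

This will follow from a property of all amenable subgroups. Let $\zeta\colon C^\infty(M)\to\R$ be the partial symplectic quasi-state of Entov and Polterovich \cite{EP06}, whose definition is recalled in Section \ref{spectral}.

\begin{Thm}\label{state}
Let $\Gamma\leq\Ham(M)$ be a subgroup which is amenable in the spectral topology. Let $\mathfrak a\subset C^\infty(M)$ be a linear space of functions whose Hamiltonian flows lie in $\Gamma$. Then there is a Borel probability measure $\sigma$ on $M$ such that
\[
-\zeta(-f)\leq\int_M f\,d\sigma\leq\zeta(f)\qquad\text{for all } f\in\mathfrak a.
\]
\end{Thm}

A compact set is \emph{displaceable} if some Hamiltonian diffeomorphism moves it off itself. The infimum of the Hofer norms of such diffeomorphisms is its \emph{displacement energy}. By \cite{EP06}, the members of a partition of unity with displaceable supports cannot all Poisson commute, and \cite{EPZ} bounds their brackets from below. We show that their flows fail to be amenable, in a way that is quantitative and stable under perturbation.

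\begin{Thm}\label{folner}
Let $f_1,\dots,f_k\in C^\infty(M)$ have displaceable supports and satisfy $\sum_if_i=1$. Let $E$ be the sum of the displacement energies of the supports, and put $P=\sum_{i<j}\|\{f_i,f_j\}\|_\infty$. Let $\tau>0$ with $\tau P\leq1$, and let $\psi_i$ be the time-$\tau$ map of $f_i$.
\begin{enumerate}
\item[$(i)$] Let $\eps,\delta\geq0$ and let $S\subset\Ham(M)$ be finite and non-empty. Suppose that for each $i$ there is a permutation $\pi_i$ of $S$ with $d_\gamma(\psi_i\phi,\pi_i(\phi))\leq\delta$ for all but at most $\eps|S|$ elements $\phi\in S$. Then
\[
\delta+2E\eps\geq\frac{\tau}{4k}.
\]
\item[$(ii)$] If $d_\gamma(\psi_i,\psi_i')<\tau/(4k)$ for all $i$, then the group generated by $\psi_1',\dots,\psi_k'$ is not amenable in the spectral topology.
\end{enumerate}
\end{Thm}

All the Floer theory that we need for these results is contained in Theorem \ref{axioms}. The mechanism behind them is that a spectral invariant, although far from being a quasimorphism in general, has bounded and uniformly Lipschitz increments, and these can be averaged. Open manifolds are discussed in Section \ref{remarks}. There our results are partial, and in particular we leave the case of $\R^{2n}$ open.

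\section{Amenability and spectral invariants}

\subsection{Invariant means and F\o lner sets}

Let $G$ be a topological group. A bounded function $F\colon G\to\R$ is \emph{right uniformly continuous} if $\sup_y|F(xy)-F(y)|\to0$ as $x\to1$. A \emph{mean} on a space of bounded functions is a positive linear functional which sends $1$ to $1$. We use the following form of the definition, see \cite{GH} for its equivalence with the one above.

\begin{Def}
The group $G$ is \emph{amenable} if there is a mean $\mu$ on the bounded right uniformly continuous functions such that $\mu(F(x\,\cdot))=\mu(F)$ for all such $F$ and all $x\in G$.
\end{Def}

Amenability passes to coarser group topologies. A topological group is amenable if and only if a given dense subgroup is, and abelian groups are amenable in the discrete topology. By a theorem of Schneider and Thom \cite{ST}, a group with a right-invariant metric is amenable if and only if, for every finite family of elements and all $\eps,\delta>0$, there is a finite set $S$ with permutations as in Theorem \ref{folner}\,$(i)$. These sets are called F\o lner sets. The criterion explains the form of that statement, but our proofs do not use it.

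\subsection{Spectral invariants}\label{spectral}

A Hamiltonian is a smooth function $H\colon[0,1]\times M\to\R$. We write $H_t=H(t,\cdot)$, denote the flow by $\phi_H^t$, and put $\phi_H=\phi_H^1$. The Hamiltonians
\[
(H\#K)_t=H_t+K_t\circ(\phi_H^t)^{-1}\qquad\text{and}\qquad \bar H_t=-H_t\circ\phi_H^t
\]
generate $\phi_H^t\phi_K^t$ and $(\phi_H^t)^{-1}$. The Hofer norm of $\phi\in\Ham(M)$ is the infimum of $\int_0^1(\max H_t-\min H_t)\,dt$ over all $H$ with $\phi_H=\phi$.

It is convenient to keep track of additive constants. Let $\widetilde{\Ham}(M)$ be the universal cover, let $\tilde\phi_H$ be the class of the path $(\phi_H^t)_{t\in[0,1]}$, and let $\langle H\rangle$ be the mean value of $H$ over $[0,1]\times M$ with respect to the symplectic volume. Put
\[
\hat G=\widetilde{\Ham}(M)\times\R\qquad\text{and}\qquad[H]=(\tilde\phi_H,\langle H\rangle)\in\hat G.
\]
Every element of $\hat G$ is of the form $[H]$, and we have $[H\#K]=[H][K]$ and $[\bar H]=[H]^{-1}$. For $f\in C^\infty(M)$, the map $t\mapsto[tf]$ is a homomorphism. This includes the case of constant functions, which give central elements $[s]$, $s\in\R$. The projection $p\colon\hat G\to\Ham(M)$ has the abelian kernel $Z=\pi_1(\Ham(M))\times\R$.

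\begin{Thm}[Oh, Usher]\label{axioms}
There is a function $c\colon\hat G\to\R$ with the following properties.
\begin{enumerate}
\item[(c1)] $c(1)=0$ and $c(gh)\leq c(g)+c(h)$ for all $g,h\in\hat G$.
\item[(c2)] $c(ghg^{-1})=c(h)$ for all $g,h\in\hat G$.
\item[(c3)] $c([H])\leq\int_0^1\max H_t\,dt$ for every Hamiltonian $H$.
\item[(c4)] If all $H_t$ are supported in a displaceable compact set $A$, then $c([H])$ is at most the displacement energy of $A$.
\end{enumerate}
\end{Thm}

The function $c$ is the spectral invariant of the unit in quantum homology. Properties (c1)--(c3) are due to Oh \cite{Oh1}, after Schwarz \cite{Sch} in the aspherical case. Property (c4) is the energy-capacity inequality of Usher \cite{Ush10}, whose proof uses an idea of Ostrover \cite{Ost}. We follow the sign convention of \cite[Chapter 4]{PR}; some sources use the opposite sign for $H$. Beyond the semipositive case the construction rests on virtual techniques, for which we refer to \cite{FOOO}.

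Put $\hat\gamma(g)=c(g)+c(g^{-1})$ for $g\in\hat G$. This is non-negative, subadditive and invariant under conjugation. The spectral norm and the spectral metric are
\[
\gamma(\phi)=\inf\{\hat\gamma(g)\mid p(g)=\phi\}\qquad\text{and}\qquad d_\gamma(\phi,\psi)=\gamma(\phi\psi^{-1}).
\]
By (c3), $\gamma$ is bounded by the Hofer norm. For $f\in C^\infty(M)$ we set
\[
\zeta(f)=\inf_{t>0}\frac{c([tf])}{t}=\lim_{t\to\infty}\frac{c([tf])}{t}.
\]
Properties (c3) and (c4) give
\begin{equation}\label{zeta}
\zeta(f)\leq\max f,\qquad\text{and}\qquad\zeta(f)\leq0\ \text{ if }\supp f\text{ is displaceable}.
\end{equation}

\subsection{Products of flows}

The next estimate is standard in the study of Poisson brackets, compare \cite{EPZ}.

\begin{Lemma}\label{product}
Let $f_1,\dots,f_k\in C^\infty(M)$ and $\tau>0$. Put $f=\sum_if_i$ and $P=\sum_{i<j}\|\{f_i,f_j\}\|_\infty$. Then
\[
r=\big([\tau f_1]\cdots[\tau f_k]\big)^{-1}[\tau f]
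\]
is represented by a Hamiltonian $R$ with $\|R_t\|_\infty\leq t\tau^2P$. In particular, $c(r^{\pm1})\leq\tau^2P/2$.
\end{Lemma}

\begin{proof}
Let $W=(\tau f_1)\#\cdots\#(\tau f_k)$. Fix $t\in[0,1]$ and let $\theta_i$ be the inverse of the time-$\tau t$ map of $f_i$. Then $W_t=\tau\sum_jf_j\circ\theta_{j-1}\circ\dots\circ\theta_1$, and
\[
f_j\circ\theta_{j-1}\circ\dots\circ\theta_1-f_j=\sum_{i<j}(f_j\circ\theta_i-f_j)\circ\theta_{i-1}\circ\dots\circ\theta_1 .
\]
Since $\|f_j\circ\theta_i-f_j\|_\infty\leq\tau t\|\{f_i,f_j\}\|_\infty$, we obtain $\|W_t-\tau f\|_\infty\leq t\tau^2P$. Now take $R=\bar W\#(\tau f)$, for which $R_t=(\tau f-W_t)\circ\phi_W^t$. The last claim is (c3) for $R$ and $\bar R$.
\end{proof}

\section{Proof of the main theorem}

\subsection{A bounded Lipschitz cocycle}

The function $c$ is unbounded and does not descend to $\Ham(M)$. We deal with the first point by taking increments, and with the second by averaging over $Z$.

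\begin{Lemma}\label{cocycle}
There are functions $\beta_g\colon\Ham(M)\to\R$, $g\in\hat G$, such that for all $g,h\in\hat G$ and $\phi,\psi\in\Ham(M)$:
\begin{enumerate}
\item[$(a)$] $-c(g^{-1})\leq\beta_g(\phi)\leq c(g)$,
\item[$(b)$] $\beta_{gh}(\phi)=\beta_g(p(h)\phi)+\beta_h(\phi)$,
\item[$(c)$] $|\beta_g(\psi\phi)-\beta_g(\phi)|\leq\gamma(\psi)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $g,u\in\hat G$ put $b_g(u)=c(gu)-c(u)$. By (c1),
\begin{equation}\label{bounds}
-c(g^{-1})\leq b_g(u)\leq c(g),
\end{equation}
and clearly $b_{gh}(u)=b_g(hu)+b_h(u)$. Moreover,
\begin{equation}\label{increment}
b_g(hu)-b_g(u)=\big(c(ghu)-c(gu)\big)-\big(c(hu)-c(u)\big)=b_{ghg^{-1}}(gu)-b_h(u).
\end{equation}
By \eqref{bounds} and (c2), both terms on the right lie in the interval $[-c(h^{-1}),c(h)]$. Hence $|b_g(hu)-b_g(u)|\leq\hat\gamma(h)$.

Let $m$ be an invariant mean on all bounded functions on the abelian group $Z$. For $\phi\in\Ham(M)$ choose a lift $u\in\hat G$ and define
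\[
\beta_g(\phi)=m\big(z\mapsto b_g(uz)\big).
\]
Invariance of $m$ shows that the choice of $u$ is irrelevant. Properties $(a)$ and $(b)$ are inherited from $b$. If $h$ is any lift of $\psi$, then $hu$ is a lift of $\psi\phi$, and so $|\beta_g(\psi\phi)-\beta_g(\phi)|\leq\hat\gamma(h)$. Taking the infimum over $h$ gives $(c)$.
\end{proof}

We now average once more. This step is modelled on the classical proof that homogeneous quasimorphisms on amenable groups are homomorphisms.

\begin{Prop}\label{character}
Let $\Gamma\leq\Ham(M)$ be amenable in the spectral topology. Then there is a homomorphism $\chi\colon p^{-1}(\Gamma)\to\R$ such that
\[
-c(g^{-1})\leq\chi(g)\leq c(g)\qquad\text{for all }g\in p^{-1}(\Gamma).
\]
\end{Prop}

\begin{proof}
By Lemma \ref{cocycle}\,$(a)$ and $(c)$, the restriction of $\beta_g$ to $\Gamma$ is bounded and right uniformly continuous. Let $\mu$ be an invariant mean for $\Gamma$ and put $\chi(g)=\mu(\beta_g|_\Gamma)$. The inequalities follow from $(a)$. Applying $\mu$ to $(b)$ and using invariance under $p(h)\in\Gamma$, we get $\chi(gh)=\chi(g)+\chi(h)$.
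\end{proof}

\subsection{From characters to measures}

\begin{proof}[Proof of Theorem \ref{state}]
Take $\chi$ as in Proposition \ref{character} and define $L(f)=\chi([f])$ for $f\in\mathfrak a$. The function $t\mapsto L(tf)$ is additive, and $|L(tf)|\leq|t|\,\|f\|_\infty$ by (c3). Thus $L(tf)=tL(f)$ for all $t\in\R$.

Let $f_1,f_2\in\mathfrak a$. The element $r$ of Lemma \ref{product} lies in $p^{-1}(\Gamma)$, and so
\[
\tau\,|L(f_1+f_2)-L(f_1)-L(f_2)|=|\chi(r)|\leq\frac{\tau^2}{2}\|\{f_1,f_2\}\|_\infty .
\]
Dividing by $\tau$ and letting $\tau\to0$, we see that $L$ is linear.

For every $t>0$ we have $L(f)=\chi([tf])/t\leq c([tf])/t$. Therefore $L(f)\leq\zeta(f)$, and by linearity $L(f)\geq-\zeta(-f)$. In particular $L(f)\leq\max f$ by \eqref{zeta}. The Hahn--Banach theorem extends $L$ to a linear functional on $C(M)$ which is still dominated by the maximum. Such a functional is positive and sends $1$ to $1$, so it is given by a Borel probability measure $\sigma$.
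\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\Ham(M)$ is amenable in the spectral topology, and apply Theorem \ref{state} with $\mathfrak a=C^\infty(M)$. Every point of $M$ has a displaceable compact neighbourhood, since a translation in a Darboux chart can be cut off to a Hamiltonian diffeomorphism. Hence there is a partition of unity $f_1,\dots,f_k$ with displaceable supports. By \eqref{zeta},
\[
1=\sum_i\int_Mf_i\,d\sigma\leq\sum_i\zeta(f_i)\leq0,
\]
a contradiction.
\end{proof}

\subsection{Almost invariant means}

For Theorem \ref{folner} we repeat the argument with error terms. We keep the notation of that theorem. Let $\mathcal L$ be the space of bounded Lipschitz functions on $(\Ham(M),d_\gamma)$. It is invariant under translations, because $d_\gamma$ is bi-invariant.

\begin{Prop}\label{defect}
Let $\mu$ be a mean on $\mathcal L$ and let $\eta\geq0$. Suppose that
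\[
|\mu(F(\psi_i\,\cdot))-\mu(F)|\leq\eta
\]
for all $i$ and all $1$-Lipschitz functions $F$ with $\sup F-\inf F\leq2E$. Then $\eta\geq\tau/(4k)$.
\end{Prop}

\begin{proof}
Put $g_i=[\tau f_i]$, so that $p(g_i)=\psi_i$, and define $\chi(g)=\mu(\beta_g)$ for $g\in\hat G$. By Lemma \ref{cocycle}, we have $-c(g^{-1})\leq\chi(g)\leq c(g)$, and $\beta_g$ is $1$-Lipschitz with oscillation at most $\hat\gamma(g)$. Part $(b)$ of the same lemma then yields
\begin{equation}\label{almost}
|\chi(gg_i)-\chi(g)-\chi(g_i)|\leq\eta\qquad\text{whenever }\hat\gamma(g)\leq2E.
\end{equation}
Let $e_i$ be the displacement energy of $\supp f_i$. By (c4), $c(g_i^N)\leq e_i$ for all $N\in\mathbb Z$. Thus \eqref{almost} applies to $g=g_i^N$, and it also applies to $g=g_1\cdots g_j$ for $j\leq k$.

From the first case we obtain, for $N\geq1$,
\[
N\chi(g_i)-(N-1)\eta\leq\chi(g_i^N)\leq e_i .
\]
Letting $N\to\infty$ gives $\chi(g_i)\leq\eta$. From the second case, the product $w=g_1\cdots g_k$ satisfies
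\[
\chi(w)\leq\sum_i\chi(g_i)+(k-1)\eta\leq2k\eta .
\]
On the other hand, $\sum_if_i=1$, so $w^{-1}=r\,[-\tau]$ with $r$ as in Lemma \ref{product}. By (c1), (c3) and $\tau P\leq1$,
\[
\chi(w)\geq-c(w^{-1})\geq\tau-\frac{\tau^2P}{2}\geq\frac\tau2 .
\]
The two bounds for $\chi(w)$ prove the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{folner}]
For $(i)$, let $\mu$ be the average over $S$. If $F$ is $1$-Lipschitz with oscillation at most $2E$, then
\[
|\mu(F(\psi_i\,\cdot))-\mu(F)|\leq\frac1{|S|}\sum_{\phi\in S}|F(\psi_i\phi)-F(\pi_i(\phi))|\leq\delta+2E\eps ,
\]
and Proposition \ref{defect} applies.

For $(ii)$, suppose that the group $\Gamma$ generated by the $\psi_i'$ has an invariant mean. Restriction of functions to $\Gamma$ turns it into a mean $\mu$ on $\mathcal L$ which is invariant under each $\psi_i'$. If $F$ is $1$-Lipschitz, then $|F(\psi_i\phi)-F(\psi_i'\phi)|\leq d_\gamma(\psi_i,\psi_i')$ for all $\phi$. So the hypothesis of Proposition \ref{defect} holds with $\eta=\max_id_\gamma(\psi_i,\psi_i')<\tau/(4k)$, which is impossible.
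\end{proof}

\section{Examples and remarks}\label{remarks}

\subsection{Completions and subgroups}

The permanence properties of amenability give the following consequence of Theorem \ref{main}.

\begin{Cor}
The completions of $\Ham(M)$ with respect to Hofer's metric and the spectral metric are not amenable. No subgroup of $\Ham(M)$ that is dense in the spectral topology is amenable, whether in that topology or as a discrete group.
\end{Cor}

Proposition \ref{character} also constrains the relations that can hold in an amenable subgroup. Up to a volume factor, the number $\langle H\rangle$ below is the Calabi invariant of a locally supported Hamiltonian.

\begin{Prop}
Let $H_1,\dots,H_k$ be Hamiltonians, each supported in a displaceable compact set, such that $\tilde\phi_{H_1}\cdots\tilde\phi_{H_k}=1$ in $\widetilde{\Ham}(M)$. If $\sum_i\langle H_i\rangle\neq0$, then the group generated by $\phi_{H_1},\dots,\phi_{H_k}$ is not amenable in the spectral topology.
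\end{Prop}

\begin{proof}
Otherwise take $\chi$ as in Proposition \ref{character}. All powers of $[H_i]$ are represented by Hamiltonians supported in the same set as $H_i$. By (c4), $\chi$ is bounded on them, and so $\chi([H_i])=0$. But $[H_1]\cdots[H_k]=[s]$ with $s=\sum_i\langle H_i\rangle$, and (c3) forces $\chi([s])=s$.
\end{proof}

\subsection{Open manifolds}

For an open symplectic manifold $U$, let $\Ham_c(U)$ be the group of time-one maps of compactly supported Hamiltonians, with its own Hofer metric.

\begin{Thm}\label{open}
Let $U\subset M$ be open, and suppose that $\zeta(-f)<0$ for some $f\in C_c^\infty(U)$. Then $\Ham_c(U)$ is not amenable in the Hofer topology.
\end{Thm}

\begin{proof}
Extension by the identity embeds $\Ham_c(U)$ into $\Ham(M)$, and this map is $1$-Lipschitz from Hofer's metric to $d_\gamma$. If $\Ham_c(U)$ were amenable, Theorem \ref{state} would therefore apply to $\mathfrak a=C_c^\infty(U)$. Write $f$ as a finite sum of functions in $\mathfrak a$ whose supports are displaceable in $M$. Then $\int f\,d\sigma\leq0$ by \eqref{zeta}, whereas $\int f\,d\sigma\geq-\zeta(-f)>0$.
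\end{proof}

The hypothesis holds whenever $U$ contains a superheavy compact set in the sense of \cite{EP09}. It can often be checked directly, by the argument used there for stems. Suppose that $1-f=h_1+\dots+h_l$, where the $h_j$ Poisson commute and have displaceable supports. Then $[-tf]=[-t][th_1]\cdots[th_l]$, and (c1), (c3) and (c4) give $\zeta(-f)\leq-1$. Here are two examples.

\begin{enumerate}
\item Let $U$ be the complement of a displaceable compact set $A$, for instance of a finite set. Take $f=1-h$, where $h$ has displaceable support and equals $1$ near $A$.

\item An open ball in $\R^{2n}$ is symplectomorphic to $U=\{z_0\neq0\}\subset\mathbb CP^n$, with a suitably scaled Fubini--Study form. The map $\Phi([z])=(|z_0|^2,\dots,|z_n|^2)/|z|^2$ to the simplex has Poisson commuting components. Every point of the simplex other than the barycentre is moved by a permutation of the coordinates, so the preimage of a small closed neighbourhood of it is displaceable. Take $f=\rho\circ\Phi$, where $\rho$ equals $1$ near the barycentre and is supported in the interior of the simplex. A partition of unity on the simplex provides the functions $h_j$. For Hofer's metric on the ball, non-amenability is also a consequence of the quasimorphisms in \cite{BEP}.
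\end{enumerate}

The method is not tied to finite volume.

\begin{Thm}
Let $N$ be a closed connected manifold of positive dimension. Then $\Ham_c(T^*N)$ is not amenable in the Hofer topology.
\end{Thm}

\begin{proof}
Monzner, Vichery and Zapolsky \cite[Section 2]{MVZ} construct a subadditive function $\ell\colon\Ham_c(T^*N)\to\R$ with $\ell(1)=0$ and the following properties:
\begin{itemize}
\item $\ell(\phi_H)\leq\int_0^1\max H_t\,dt$;
\item $\ell(\phi_H)\leq s$ if $H\leq s$ on the zero section;
\item $\ell(\phi_H)$ is bounded as $H$ ranges over the Hamiltonians supported in a fixed displaceable open set.
\end{itemize}
Put $b_g(u)=\ell(gu)-\ell(u)$. This is a bounded function of $u$, by subadditivity. If $h=\phi_H$, then $ghg^{-1}$ is generated by $H_t\circ g^{-1}$. So both $b_h$ and $b_{ghg^{-1}}$ take their values between $\int_0^1\min H_t\,dt$ and $\int_0^1\max H_t\,dt$. By \eqref{increment}, $b_g$ is $1$-Lipschitz for Hofer's metric.

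An invariant mean $\mu$ would thus give a homomorphism $\chi(g)=\mu(b_g)$ with $\chi\leq\ell$. The Hamiltonian $R$ in Lemma \ref{product} has compact support if the $f_i$ do. Hence $L(f)=\chi(\phi_f)$ is linear on $C_c^\infty(T^*N)$, exactly as in the proof of Theorem \ref{state}. By the third property, $L$ vanishes on functions with sufficiently small support, and so it vanishes identically. By the second property, $L(f)\leq-1$ if $f=-1$ on the zero section. This is a contradiction.
\end{proof}

\subsection{Further directions}

Each of our proofs uses a set that cannot be displaced. If $U\subset M$ has displaceable closure, then $\zeta$ vanishes on $C_c^\infty(U)$. Any probability measure supported outside $U$ then satisfies the conclusion of Theorem \ref{state}, and our obstruction disappears. In Euclidean space all compact sets are displaceable, and the results above say nothing about it.

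\begin{Qu}
Is $\Ham_c(\R^{2n})$ amenable in the Hofer topology, or in the topology of Viterbo's spectral norm?
\end{Qu}

The result for balls does not decide this. Amenability of a directed union does not imply amenability of its members, since F\o lner sets for a given ball may need a much larger support.

\begin{thebibliography}{99}

\bibitem{Ban} A.~Banyaga, Sur la structure du groupe des diff\'eomorphismes qui pr\'eservent une forme symplectique, \emph{Comment. Math. Helv.} 53 (1978), 174--227.

\bibitem{BEP} P.~Biran, M.~Entov and L.~Polterovich, Calabi quasimorphisms for the symplectic ball, \emph{Commun. Contemp. Math.} 6 (2004), 793--802.

\bibitem{CT} A.~Carderi and A.~Thom, An exotic group as limit of finite special linear groups, \emph{Ann. Inst. Fourier} 68 (2018), 257--273.

\bibitem{EP03} M.~Entov and L.~Polterovich, Calabi quasimorphism and quantum homology, \emph{Int. Math. Res. Not.} (2003), no.~30, 1635--1676.

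\bibitem{EP06} M.~Entov and L.~Polterovich, Quasi-states and symplectic intersections, \emph{Comment. Math. Helv.} 81 (2006), 75--99.

\bibitem{EP09} M.~Entov and L.~Polterovich, Rigid subsets of symplectic manifolds, \emph{Compos. Math.} 145 (2009), 773--826.

\bibitem{EPZ} M.~Entov, L.~Polterovich and F.~Zapolsky, Quasi-morphisms and the Poisson bracket, \emph{Pure Appl. Math. Q.} 3 (2007), 1037--1055.

\bibitem{FOOO} K.~Fukaya, Y.-G.~Oh, H.~Ohta and K.~Ono, Spectral invariants with bulk, quasi-morphisms and Lagrangian Floer theory, \emph{Mem. Amer. Math. Soc.} 260 (2019), no.~1254.

\bibitem{GP} T.~Giordano and V.~Pestov, Some extremely amenable groups related to operator algebras and ergodic theory, \emph{J. Inst. Math. Jussieu} 6 (2007), 279--315.

\bibitem{GH} R.~Grigorchuk and P.~de la Harpe, Amenability and ergodic properties of topological groups: from Bogolyubov onwards, in \emph{Groups, graphs and random walks}, London Math. Soc. Lecture Note Ser. 436, Cambridge Univ. Press, 2017, 215--249.

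\bibitem{Hof} H.~Hofer, On the topological properties of symplectic maps, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 115 (1990), 25--38.

\bibitem{LM} F.~Lalonde and D.~McDuff, The geometry of symplectic energy, \emph{Ann. of Math.} 141 (1995), 349--371.

\bibitem{MVZ} A.~Monzner, N.~Vichery and F.~Zapolsky, Partial quasimorphisms and quasistates on cotangent bundles, and symplectic homogenization, \emph{J. Mod. Dyn.} 6 (2012), 205--249.

\bibitem{Oh1} Y.-G.~Oh, Construction of spectral invariants of Hamiltonian paths on closed symplectic manifolds, in \emph{The breadth of symplectic and Poisson geometry}, Progr. Math. 232, Birkh\"auser, 2005, 525--570.

\bibitem{Oh2} Y.-G.~Oh, Spectral invariants, analysis of the Floer moduli space, and geometry of the Hamiltonian diffeomorphism group, \emph{Duke Math. J.} 130 (2005), 199--295.

\bibitem{Ost} Y.~Ostrover, A comparison of Hofer's metrics on Hamiltonian diffeomorphisms and Lagrangian submanifolds, \emph{Commun. Contemp. Math.} 5 (2003), 803--811.

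\bibitem{Pes} V.~Pestov, On free actions, minimal flows, and a problem by Ellis, \emph{Trans. Amer. Math. Soc.} 350 (1998), 4149--4165.

\bibitem{PR} L.~Polterovich and D.~Rosen, \emph{Function theory on symplectic manifolds}, CRM Monograph Series 34, Amer. Math. Soc., 2014.

\bibitem{ST} F.~M.~Schneider and A.~Thom, On F\o lner sets in topological groups, \emph{Compos. Math.} 154 (2018), 1333--1361.

\bibitem{Sch} M.~Schwarz, On the action spectrum for closed symplectically aspherical manifolds, \emph{Pacific J. Math.} 193 (2000), 419--461.

\bibitem{Ush10} M.~Usher, The sharp energy-capacity inequality, \emph{Commun. Contemp. Math.} 12 (2010), 457--473.

\bibitem{Ush11} M.~Usher, Deformed Hamiltonian Floer homology, capacity estimates and Calabi quasimorphisms, \emph{Geom. Topol.} 15 (2011), 1313--1417.

\bibitem{Vit} C.~Viterbo, Symplectic topology as the geometry of generating functions, \emph{Math. Ann.} 292 (1992), 685--710.

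\end{thebibliography}

\end{document}
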